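# Optimal Scaling of the DAC System for a Trapped Ion Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract** Fast rearrangement of $N$ trapped ions is usually taken to need an independent control element at every trapping site, either digital-to-analog converter (DAC) channels or an integrated switch. We prove that far fewer suffice, using fixed wiring and no switches. If the swap operations of a trap are co-wired into $W$ classes, some permutation needs at least $2\log_2(N!)/W-1$ rounds of swaps. We give a wiring of linear and grid traps that attains this limit, including its leading constant, when $W$ is large and control rather than travel distance is the bottleneck. The same wiring matches the leading-order sorting time of the switch-per-site architecture once $W\gg\log N$ on a line or $W\gg\sqrt N\log N$ on a grid. These orders are optimal. The results are theoretical and concern the transport electrodes.

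**Keywords** Quantum computation · Trapped ions · Ion shuttling · Permutation networks

## 1 Introduction

Shuttling lets any two ions in a segmented trap be brought together for a gate, at the price of about ten time-dependent voltages per trapping site. Among the control hardware developed by Mount et al. [1] is a 100-channel DAC system for supplying these voltages. It assigns one channel to each electrode and is extended by replication, so its size grows in proportion to the number of sites $N$.

Later architectures broadcast a fixed set of waveforms and select among them locally. The WISE architecture [2] uses switches at every site. It performs any permutation in $N$ rounds of swaps on a line, and in $2a+b$ rounds on an $a\times b$ grid, or about $\sqrt{8N}$ at the best aspect ratio. Delaney et al. [3] reduced the requirement to one crossover switch per site, and cryogenic multiplexers have since been built [4,5]. All of these designs contain of order $N$ independently controlled elements. Passive co-wiring is used for ion storage [6], but has been judged unable to change this scaling when arbitrary sorting is required [3,4].

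Here we show that passive co-wiring does change the scaling, and we determine by how much. Logarithms are to base 2. For any trap whose swaps are co-wired into $W$ classes, the worst-case number of rounds obeys

$$T\ \ge\ \frac{2\log N!}{W}-1. \tag{1}$$

As $N,W\to\infty$, at any relative rate, we construct traps with $N+o(N)$ sites and at most $W$ classes for which

$$T_{\rm line}\le(1+o(1))\Big(N+\frac{2N\log N}{W}\Big),\qquad T_{\rm grid}\le(1+o(1))\Big(\sqrt{8N}+\frac{2N\log N}{W}\Big). \tag{2}$$

These traps need $O(W)$ DAC channels for transport. Section 2 proves Eq. 1, Sect. 3 proves Eq. 2, and Sect. 4 counts the channels.

## 2 Speed limit for co-wired electrodes

A controller that makes $W$ binary decisions per round needs at least $\log(N!)/W$ rounds to distinguish all permutations. This standard count overlooks the many schedules that have the same effect. Such redundancy can be removed with the Cartier–Foata normal form [7], which has been used to enumerate schedules of a given depth [8]. Here we bound the number of normal forms uniformly over all wirings, and find that a class delivers at most half a bit per round.

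### 2.1 Trap model

A trap is a graph of $N$ *sites* joined by *bonds*. Each site holds one ion, or one crystal that moves as a unit. In one *round*, ions are physically swapped across a set of disjoint bonds [2,9].

A *wiring* partitions the bonds into $W$ *classes*, each consisting of pairwise disjoint bonds. Firing a class swaps the ions across all of its bonds. Two classes *conflict* if they touch a common site, and any conflict-free set of classes may fire in a round. The *sorting time* $T$ is the least number of rounds within which every permutation can be produced. Individual control, as in [2], is the case in which each bond is its own class.

### 2.2 Counting of schedules

For a set $F$ of classes, let $\partial F$ be the set of classes that conflict with some other class in $F$. Fix a permutation. Among its schedules $(F_1,\dots,F_T)$, with empty rounds allowed, choose one with the fewest firings and, subject to that, the least sum of firing times. Then

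$$F_{t+1}\subseteq\partial F_t\qquad(1\le t<T). \tag{3}$$

To see this, suppose $c\in F_{t+1}\setminus\partial F_t$. Then $c$ commutes with every class in $F_t$ and $F_{t+1}$. If $c\in F_t$, its two firings cancel. Otherwise it can be fired one round earlier. Both contradict the choice of schedule.

Next, every set $A$ of classes satisfies

$$\sum_{F\subseteq A}2^{|A\cap\partial F|/2}\le2^{|A|}, \tag{4}$$

where sums over $F$ are restricted to conflict-free sets. To prove this, order $A$. Let $\partial_-F$ and $\partial_+F$ be the members of $A$ that conflict with an earlier and with a later member of $F$, respectively. Given any $X\subseteq A$, scan it in order and keep each class that conflicts with none already kept. The outcome is $F$ exactly when $F\subseteq X\subseteq F\cup\partial_-F$. Counting the sets $X$ gives $\sum_F2^{|\partial_-F|}=2^{|A|}$, and reversing the order gives the same identity for $\partial_+$. Since $A\cap\partial F=\partial_-F\cup\partial_+F$,

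$$2^{|A\cap\partial F|/2}\le2^{(|\partial_-F|+|\partial_+F|)/2}\le\tfrac12\big(2^{|\partial_-F|}+2^{|\partial_+F|}\big).$$

Summing over $F$ gives Eq. 4.

Now let $f_t(A)$ count the schedules of length $t$ that satisfy Eq. 3 and have $F_1\subseteq A$, with $f_0=1$. We claim that $f_t(A)\le2^{(Wt+|A|)/2}$. This holds for $t=0$. By induction, the inequality $|\partial F|\le W-|A|+|A\cap\partial F|$, and Eq. 4,

$$f_{t+1}(A)=\sum_{F\subseteq A}f_t(\partial F)\le2^{Wt/2}\,2^{(W-|A|)/2}\,2^{|A|}=2^{(W(t+1)+|A|)/2}.$$

Taking $A$ to be the set of all classes, at most $2^{W(T+1)/2}$ permutations are reachable in $T$ rounds. This proves Eq. 1.

## 3 Carousel wiring for ion sorting

To approach Eq. 1, nearly every class must make a useful decision every second round, and the few remaining classes must keep them supplied with fresh ions.

Related problems arose for classical circulating memories. A chain of shift-register loops can run an odd–even sort [10]. Chung, Luccio and Wong [11] studied the trade between switch count and permutation time in bubble memories, reaching linear time with polylogarithmically many switches. Delay lines with $O(\log N)$ switches can run a Beneš network [12] serially [13]. The one-dimensional orders of growth thus have classical precedents, in models where circulating storage is supplied by the medium. For qubits, globally driven alternating swaps have been proposed to carry states past one controlled site [14].

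Here we combine circulating loops with a Beneš network whose stages are cyclic shifts, as in Knödel's gossip scheme [15]. What is new is a realization on a fully occupied line or grid, with every driving class counted, that loses nothing to leading order.

Let $P$ and $h$ be positive even integers and set $m=2h$. The trap has $a\ge1$ rows and $b=Pm$ columns, so $N=ab$. Only $K=aP$ bonds are individually wired. We will show that $W\le K+8$ and

$$T\ \le\ b+(2a+4)+\frac{2N}{K}\Big(\log\frac NP+2\Big)+\Delta. \tag{5}$$

Here $\Delta=0$ if $h$ and $a$ are powers of two. In general $\Delta\le10m(q+q')$, where $h=q2^k$ and $a=q'2^{k'}$ with $q,q'$ odd. For a linear trap ($a=1$), $W\le P+4$ and the term $2a+4$ is absent.

### 3.1 Implementation

Consider a path of sites $1,\dots,\ell$, in which bond $i$ joins sites $i$ and $i+1$. Assign the phases

$$\phi(2j)=j,\qquad\phi(2j+1)=-j\pmod\ell. \tag{6}$$

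Each element of $\mathbb Z_\ell$ occurs once. Swapping all even bonds maps $\phi\mapsto-\phi$, and swapping all odd bonds maps $\phi\mapsto1-\phi$. These formulas also hold at unpaired end sites. The two rounds in this order, which we call a *tick*, therefore map $\phi\mapsto\phi+1$, and the opposite order gives a backward tick. The path thus turns like a carousel. For even $\ell$, its ends have phases $0$ and $\ell/2$, and both are idle in the first round of a tick.

In each row, the bonds $h,3h,\dots,(2P-1)h$ are the *ports* $1,\dots,P$. Each port is a class of its own. The ports cut the row into segments $S_0,\dots,S_P$, with port $i$ joining $S_{i-1}$ to $S_i$. The two end segments have $h$ sites and the inner segments have $2h$. Segments of even index, and the columns through them, are *red*. The others are *blue*.

For each color there are four shared classes: even horizontal, odd horizontal, even vertical and odd vertical bonds, with ports excluded. Hence $W\le K+8$, and a line needs only the four horizontal shared classes. We can tick all segments of either color (a horizontal tick) or all columns of either color (a vertical tick), in either direction. The two colors can be driven simultaneously and independently.

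Give each site coordinates $(x,y)$ in the group $\Gamma=\mathbb Z_h\times\mathbb Z_a$. The coordinate $y$ is its phase in its column. The coordinate $x$ is its phase in its segment modulo $h$, except that in $S_0$ we subtract $h/2$. The sites with $x=0$ are then exactly the endpoints of the ports. A horizontal tick adds $(1,0)$ to the coordinates, and a vertical tick adds $(0,1)$.

It is convenient to picture each ion as riding in a *slot*. Slots follow the swaps of the shared classes and ignore the ports, so firing a port exchanges the ions in two slots. A slot never changes color. Its *label* is its initial pair of coordinates. The *offset* $\sigma\in\Gamma$ is the net displacement of the blue slots minus that of the red slots.

A *sweep* consists of $h$ forward horizontal ticks of both colors. It takes $m$ rounds and preserves $\sigma$. Any ports may fire in the first round of each tick. Every slot has $x=0$ at the start of exactly one of these ticks, and it then faces a slot of the other color with the same coordinates. A sweep therefore pairs up all the slots, with

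$$\text{red label}-\text{blue label}=\sigma \tag{7}$$

in every pair, and we may exchange the ions in any chosen subset of the pairs.

### 3.2 Sorting stages

We use two classical facts.

*Odd–even transposition* [16]. On a path of $\ell$ positions, $\ell$ layers of optional swaps, alternately on the odd and the even bonds, produce every permutation.

*Three-stage decomposition* (Slepian and Duguid; see [12]). Let a finite set be split into $r$ parts. Let $\mathcal G$ and $\mathcal G'$ be two partitions of the set into groups, each group containing one element of every part. Then any permutation can be performed by permuting within the groups of $\mathcal G$, then within the parts, and then within the groups of $\mathcal G'$.

For the second fact, draw one edge for each item, from its initial group in $\mathcal G$ to its final group in $\mathcal G'$. This bipartite multigraph is $r$-regular, so by König's theorem it splits into $r$ perfect matchings. The items of the $i$th matching are sent through the $i$th part.

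Now list the following elements of $\Gamma$, in order, as $\gamma_0,\dots,\gamma_{J-1}$:

$$(1,0),\ (0,1);\qquad(0,q'),(0,2q'),\dots,(0,a/2);\qquad(q,0),(2q,0),\dots,(h/2,0). \tag{8}$$

The first entry is omitted if $q=1$ and the second if $q'=1$. The other two blocks have $k'$ and $k$ entries. Let $\Gamma_j$ be the subgroup generated by $\gamma_j,\dots,\gamma_{J-1}$, so that $\Gamma_0=\Gamma$ and $\Gamma_J=\{0\}$. The quotient $\Gamma_j/\Gamma_{j+1}$ is generated by $\gamma_j$. Its order $r_j$ is $q$ or $q'$ for the first block and 2 for the other blocks.

Call the set of slots whose labels lie in one coset of $\Gamma_j$ a *$j$-set*. Each $j$-set is a union of $r_j$ different $(j+1)$-sets, which we take as its parts. *Stage $j$* must divide every $j$-set into groups with one slot from each part, and permute the ions arbitrarily within every group.

If $r_j=2$, stage $j$ is a single sweep at offset $\gamma_j$. By Eq. 7, its pairs are groups of the required kind.

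If $r_j=r>1$ is odd, start from an arrangement of the slots with offset 0. Let $M_0$ be the pairing made by a sweep from this arrangement. Let $M_1$ be the pairing made if blue is first advanced by $\gamma_j$, which takes one tick. Their union consists of alternating cycles, each contained in a $j$-set.

By Eq. 7, going from red to blue along $M_0$ preserves the label, and going from blue to red along $M_1$ adds $\gamma_j$. The length of each cycle is therefore a multiple of $2r$. Deleting every $r$th edge of $M_1$ along a cycle leaves paths of $2r$ slots. The red slots of such a path form a valid group, and so do its blue slots.

Odd–even transposition permutes all these paths arbitrarily in $2r$ sweeps that alternate between $M_0$ and $M_1$. After each sweep we rewind both colors by $h$ ticks and move blue by $\pm\gamma_j$. This stage takes $2r(2m+2)\le5rm$ rounds and ends at offset 0.

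### 3.3 Transport along the rows

We also need a *central stage*, which permutes arbitrarily among the slots of each single label. Fix a label and an arrangement $z$ of the slots with offset 0. The slots with this label then share the same coordinates. They lie in one row, with one in each end segment and two in each inner segment. Once per sweep, they occupy the $2P$ port endpoints of that row simultaneously.

In a sweep from $z$, let $u_i$ ($0\le i\le P-1$) be the slot of $S_i$ that visits an odd-numbered port. Let $w_i$ ($1\le i\le P$) be the one that visits an even-numbered port. Advancing a segment by $h$ ticks restores it if it is an end segment, and interchanges the positions of $u_i$ and $w_i$ if it is an inner segment. Successive sweeps from $z$ thus offer the following pairs.

- In odd-numbered sweeps, port $i$ pairs $u_{i-1}$ with $u_i$ for odd $i$, and $w_{i-1}$ with $w_i$ for even $i$.
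- In even-numbered sweeps, port $i$ with $1<i<P$ pairs $u_{i-1}$ with $u_i$ for even $i$, and $w_{i-1}$ with $w_i$ for odd $i$. Ports 1 and $P$ are left idle.

Hence $P$ sweeps run odd–even transposition on both paths $u_0,\dots,u_{P-1}$ and $w_1,\dots,w_P$. Since $P$ is even, they return the slots to $z$.

Let $z^*$ be $z$ with blue advanced by $h$ horizontal ticks. In a sweep from $z^*$, the roles of $u_i$ and $w_i$ are interchanged only for odd $i$, so every port $i$ pairs $u_{i-1}$ with $w_i$. These pairs are groups for the three-stage decomposition with parts $\{u_i\}$ and $\{w_i\}$.

Any arrangement with offset 0 can serve as $z^*$, because $2h$ horizontal ticks act as the identity. Starting there, the central stage operates as follows.

1. Sweep once, then advance red by $h$ ticks. This reaches $z$.
2. Sweep $P$ times.
3. Advance blue by $h$ ticks to reach $z^*$, then sweep once.

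This produces any permutation within every label, for all labels at once. It takes $(P+4)m$ rounds and ends at offset 0.

### 3.4 Schedule verification

The complete schedule runs stages $0,\dots,J-1$, then the central stage, and then stages $J-1,\dots,0$. The offset is adjusted between stages with the ports idle.

The central stage realizes all permutations within $J$-sets. Suppose the part of the schedule between the two copies of stage $j$ realizes all permutations within $(j+1)$-sets. By the three-stage decomposition, adding those two copies realizes all permutations within $j$-sets. The two copies need not use the same groups. By downward induction on $j$, the full schedule realizes every permutation of the ions among the slots.

The shared classes follow the same sequence for every target, and so move the slots by a fixed, known permutation. Composing the target with its inverse gives the required permutation among the slots. The port settings follow from bipartite matchings and can be computed in polynomial time.

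The rounds are spent as follows.

- The stages with $r_j=2$ take $2(k+k')m\le2m(\log(am)-1)$ rounds.
- The central stage takes $b+4m$ rounds.
- The horizontal offset passes through $0,q,2q,\dots,h/2,h\equiv0$ and later back again. This takes $2h$ ticks, or $2m$ rounds.
- If $a$ is even, the vertical offset passes through $0,q',2q',\dots,a/2,a\equiv0$ and later back again. Turning red and blue columns in opposite directions changes it by 2 per tick. A change by $d$ therefore takes $d$ rounds, or $d+1$ if $d$ is odd. Only two changes in each direction are odd, so the total is at most $2a+4$.
- The stages with odd $r_j$ take $\Delta\le10m(q+q')$ rounds.

Since $m=N/K$ and $am=N/P$, the sum gives Eq. 5.

### 3.5 Wiring parameters

We now derive Eq. 2 for a given number of ions $N$ and a given budget $W$. Spare sites are treated as holding dummy ions. Put $L=\log N$ and $Q=\lceil\sqrt L\rceil$. We may assume $W\le\sqrt N L^2$, because extra classes can be left unused and $NL/W=o(\sqrt N)$ already at that value.

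For real $s\ge2Q$, choose $i\ge1$ with $Q\le s/2^i<2Q$ and define $\langle s\rangle=2^i\lceil s/2^i\rceil$. This is an even integer between $s$ and $s(1+1/Q)$, and its odd part is at most $2Q$. Choose the number of rows as follows.

- (i) For a line, take $a=1$.
- (ii) For a grid with $W\ge\sqrt{NL}$, take $a=\langle\sqrt{N/2}\rangle$.
- (iii) For a grid with $W<\sqrt{NL}$, take $a$ to be the largest power of two not exceeding $W/R$, where $R=\min(\sqrt W,\sqrt L)$. This grid may be elongated.

In each case $a=o(W)$. Set

$$h=\Big\langle\frac{N}{2(W-8-2a)}\Big\rangle,$$

and let $P$ be the least even integer with $aPm\ge N$. Then $m=(1+o(1))N/W$ and $K\le N/m+2a\le W-8$. The trap has at most $N+2am=N+o(N)$ sites, and $b\le N/a+2m$. Equation 5 gives

$$T\le\frac Na+2a+2m\big(L+O(Q)\big)=\frac Na+2a+(2+o(1))\frac{NL}{W}. \tag{9}$$

The quantity $N/a+2a$ is $N+2$ in case (i) and $(1+o(1))\sqrt{8N}$ in case (ii). In case (iii), $N/a\le2RN/W$ and $a\le NL/(RW)$, so it is $o(NL/W)$. This proves Eq. 2.

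Together with Eq. 1, it follows that the best possible sorting time is

$$T=(2+o(1))\,\frac{N\log N}{W} \tag{10}$$

for $1\ll W\ll\log N$ on a line, and for $1\ll W\ll\sqrt N\log N$ on a grid.

For $W\gg\log N$, the line achieves $(1+o(1))N$. This is optimal even with individual control, since an ion may have to cross $N-1$ bonds. For $W\gg\sqrt N\log N$, the grid achieves $(1+o(1))\sqrt{8N}$, the time of [2]. Conversely, by Eq. 1, sorting in $O(N)$ rounds requires $W=\Omega(\log N)$, and sorting in $O(\sqrt N)$ rounds requires $W=\Omega(\sqrt N\log N)$.

### 3.6 Traps with fewer junctions

Practical grids may have one junction per $\kappa$ sites, for which [2] obtains about $\sqrt{8\kappa N}$ rounds. Our wiring extends to the same junction density. Let $\kappa$ divide $h$, and keep vertical bonds only in the columns with $x\equiv0\pmod\kappa$.

Perform each vertical move $\kappa$ times, with a horizontal tick of both colors after each repetition, and then undo these $\kappa$ ticks. Every slot is in a junction column during exactly one repetition, so the net effect is the original move. A move of $\tau$ rounds now takes $\kappa(\tau+4)$.

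The term $2a+4$ in Eq. 5 thus becomes $2\kappa a+O(\kappa(\log a+q'))$. For fixed $\kappa$, take $a=\langle\sqrt{N/(2\kappa)}\rangle$ in case (ii), and use $\kappa\langle s/\kappa\rangle$ in place of $\langle s\rangle$ when choosing $h$. Equation 2 then holds with $\sqrt{8\kappa N}$ in place of $\sqrt{8N}$.

## 4 Digital to analog converter requirements

To convert classes into channels, we assume, as in [2], that the waveform on a site's transport electrodes is determined by whether the site idles or which neighbor it swaps with. Two sites whose bonds belong to the same classes, direction by direction, always need the same waveform. They can be permanently wired to one *bank* of DAC channels.

A site that does not touch a port has one of six horizontal patterns: two for the interior of each color, and one for each end of the row. Given this pattern, it has one of at most four vertical patterns. The $2K$ port endpoints receive their own banks. A line therefore needs at most $2K+6$ banks, and a grid at most $2K+24$.

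If crosstalk makes a waveform depend on all bonds within a fixed distance, the count is still $O(K)$. Only $O(K)$ sites lie that close to a port, and the others have boundedly many class patterns around them.

**Table 1** Upper bounds from Eq. 5 and the bank count. The last column is the schedule of [2], which uses switches at all $N$ sites.

| Trap | $N$ | $P$ | Classes | DAC banks | Rounds | Rounds in [2] |
|---|---|---|---|---|---|---|
| Line | 1,024 | 16 | 20 | 38 | 2,048 | 1,024 |
| Line | 1,024 | 64 | 68 | 134 | 1,216 | 1,024 |
| $32\times64$ | 2,048 | 4 | 136 | 280 | 484 | 128 |
| $512\times1024$ | 524,288 | 16 | 8,200 | 16,408 | 4,228 | 2,048 |

At ten transport electrodes per site, the first line of Table 1 needs 380 channels. Four of the 100-channel systems of [1] would supply them, where direct wiring needs 103.

The constant 2 in Eq. 1 belongs to the swap model, but the order of growth does not depend on it. Suppose transport is determined by $D$ channels of $\beta$ bits, each updated on a clock with $\nu$ cycles per round. There are then at most $2^{D\beta\nu T}$ waveforms, so $DT\ge\log(N!)/(\beta\nu)$. At fixed resolution and update rate, no other choice of electrodes or waveforms can improve our channel count by more than a constant factor at the same sorting time. Switch-based designs use fewer analog lines by sending this information digitally to order $N$ elements on the chip.

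### 4.1 Limitations

The count excludes quasi-static electrodes that compensate stray fields. If every storage site needs its own compensation, those voltages still grow with $N$ and call for sample-and-hold circuits [2,4]. The tighter compensation needed for gates can be confined to the ports, because after sorting, one sweep presents any desired pairing of the ions there.

Our schedule moves the ions in most rounds even when the target permutation is simple, and we have not analyzed the resulting heating. As Table 1 shows, the saving on small grids is modest.

Two constants remain open. On a line with $W$ of order $\log N$, the upper bound is the sum of two lower bounds and may exceed the optimum by up to a factor of two. On a grid the same gap arises for $W$ of order $\sqrt N\log N$, and the term $\sqrt{8N}$ is a further factor $\sqrt2$ above the distance bound $2\sqrt N-2$.

## 5 Summary and conclusion

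The voltage source of Mount et al. and its switch-based successors contain a number of independently controlled elements proportional to the number of trapping sites. We have shown that arbitrary ion sorting does not require this. A periodic wiring with eight shared classes and a sparse set of ports reaches the switch-per-site sorting time to leading order. Its channel count need only grow faster than $\log N$ on a line, or $\sqrt N\log N$ on a grid. With fewer channels it sorts in $(2+o(1))N\log N/W$ rounds, and no co-wiring of swaps on any trap geometry is asymptotically faster.
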